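\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ob}{{\overline{\mathcal O}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{{\sf Homomorphisms between Verma modules of $\gl(m|n)$ for arbitrary pairs of Borel subalgebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when there is a non-zero homomorphism between Verma modules of $\gl(m|n)$ induced from two arbitrary Borel subalgebras. It exists exactly when the two weights can be put in Bruhat order by shifting each of them by half a sum of orthogonal atypical roots.
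\end{abstract}

\section*{\S\,\,0.\,\,\,\,Introduction}

The Lie superalgebra $\gl(m|n)$ has $\binom{m+n}{m}$ Borel subalgebras with a given even part. Each has its own Verma modules, and all these modules lie in one category $\OO$. We determine the pairs of them that are joined by a non-zero homomorphism.

For a semisimple Lie algebra, the answer is the Bruhat ordering, by the theorems of Verma \cite{V} and of Bernstein, Gelfand and Gelfand \cite{BGG}. Gorelik's equivalence \cite{G} carries this over to typical weights of $\gl(m|n)$. At atypical weights, homomorphisms can have kernels and their compositions can vanish.

Musson (\cite{Mu1}, \cite{Mu2}) constructed homomorphisms attached to roots by means of \v{S}apovalov elements, and studied modules attached to sets of orthogonal odd roots. Sale \cite{S} and Liu, Luo and Wang \cite{LLW} found formulas for singular vectors attached to a single root. Hirota \cite{H} described the homomorphisms between Verma modules with different Borel subalgebras and the same character. He pointed out that the problem for general pairs of Verma modules remained far from solved.

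Write $M_\bb(\lambda)$ for the Verma module with $\bb$-highest weight $\lambda-\rho_\bb$, and $\le$ for the Bruhat ordering defined by the even reflections that are integral for $\lambda$ (see 2.2). We prove the following.

\medskip

{\bf Theorem} (Theorem \ref{main}) \,\,
{\it Let $\bb$ and $\bb'$ be Borel subalgebras of $\gl(m|n)$ with the same even part, and let $\lambda-\mu$ lie in the root lattice. A non-zero homomorphism $M_{\bb'}(\mu)\to M_\bb(\lambda)$ exists if and only if
$$\mu+\hf\sum_{\gamma\in Y}\gamma\ \le\ \lambda-\hf\sum_{\gamma\in X}\gamma$$
for some sets $X$ and $Y$ of pairwise orthogonal odd roots, positive for $\bb$ and $\bb'$ respectively, such that $(\lambda,X)=0$ and $(\mu,Y)=0$.}

\medskip

No regularity or integrality is assumed. The difficulty lies with the Borel subalgebras that have several odd simple roots. For these, even when $\bb=\bb'$, the half shifts cannot be replaced by a whole shift of $\lambda$, and the spaces of homomorphisms have unbounded dimension (see 3.7). We settle existence only, and do not compute these dimensions.

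The method for proving non-existence comes from Matumoto's work \cite{Ma} on scalar generalized Verma modules of $\gl(n,\C)$. He uses the tableau criterion to test the Bruhat ordering one threshold at a time. He then applies translation functors, which need not be equivalences, until the homomorphism reaches a parameter so degenerate that a count decides the matter. We use this method twice, in Propositions \ref{basic} and \ref{colour}. In our setting some entries of the parameter cannot be moved, and these are the source of $X$ and $Y$. We also rely on the work of Brundan and Goodwin \cite{BG} on modules of maximal Gelfand--Kirillov dimension. Existence is proved with twisting functors.

\setcounter{section}{1}
\setcounter{subsection}{0}
\section*{\S\,\,1.\,\,\,\,Notations and Preliminaries}

\subsection{General notations}

We work over $\C$. Modules are supermodules, and we ignore parity shifts. The cardinality of a set $S$ is $|S|$. For integers $p\le q$, the {\it interval} $(p,q]$ is $\{p+1,\dots,q\}$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

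We often use the following remark. A non-zero homomorphism between modules with finite filtrations induces a non-zero homomorphism between some pair of their sections. Its image is a subquotient of the original image.

\subsection{Notations on $\gl(m|n)$}

Put $\g=\gl(m|n)$ and $N=m+n$, and let $\h$ be the diagonal Cartan subalgebra. The usual basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$ of $\h^*$ is orthogonal, with $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$.

All our Borel subalgebras have upper triangular even part. Such a subalgebra $\bb$ corresponds to a shuffle of $(\varepsilon_1,\dots,\varepsilon_m)$ with $(\delta_1,\dots,\delta_n)$. Its roots are the differences of an earlier and a later term. Let $\rho_\bb$ be half the sum of its even roots minus half the sum of its odd roots, and put
$$M_\bb(\lambda)=U(\g)\otimes_{U(\bb)}\C_{\lambda-\rho_\bb}.$$
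The character of this module does not depend on $\bb$.

\begin{lem}\label{dual}
$\Hom_\g(M_{\bb'}(\mu),M_\bb(\lambda))\cong\Hom_\g(M_\bb(-\lambda),M_{\bb'}(-\mu))$.
\end{lem}

\begin{proof}
The algebra $U(\g)$ is a Frobenius extension of $U(\g_{\bar0})$, so it is noetherian of finite self-injective dimension. Hence $R\Hom_{U(\g)}(-,U(\g))$, combined with the antipode, is a duality on bounded complexes of finitely generated modules. By Poincar\'e duality \cite{Ch}, the corresponding functor for $\bb$ sends $\C_\zeta$ to $\C_{-\zeta-2\rho_\bb}$, placed in degree $\dim\bb_{\bar0}$. So $M_\bb(\lambda)$ is sent to $M_\bb(-\lambda)$, in a degree independent of $\bb$.
\end{proof}

\subsection{Notations on words and parabolic induction}

A {\it letter} is a symbol $a_c$ or $b_c$, and $c\in\C$ is its {\it value}. A {\it word} is a finite sequence of letters. We write $a^{(i)}$ for its $i$-th $a$-letter and $b^{(j)}$ for its $j$-th $b$-letter. A word $\lambda$ with $m$ $a$-letters and $n$ $b$-letters determines a shuffle, hence a Borel subalgebra $\bb$. It also determines a weight, again denoted by $\lambda$: the numbers $(\lambda,\varepsilon_i)$ and $(\lambda,\delta_j)$ are the values of $a^{(i)}$ and $b^{(j)}$. We write $M(\lambda)$ for $M_\bb(\lambda)$.

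Let $V$ be a $\gl(m|n)$-module and $V'$ a $\gl(m'|n')$-module. We denote by $V\circ V'$ the $\gl(m+m'|n+n')$-module obtained by induction from the block upper triangular subalgebra, normalized by $-\rho$ of its nilradical. This product is associative and exact in each variable, and $M(\lambda\lambda')=M(\lambda)\circ M(\lambda')$.

We need a third kind of symbol, the {\it block} $o_t$ of value $t\in\Z+\hf$. Let $M(o_t)$ be the one-dimensional $\gl(1|1)$-module of weight $t(\varepsilon_1-\delta_1)$. An {\it extended word} is a sequence $w$ of blocks and letters of integer value, and $M(w)$ is the corresponding product. Such modules appear in \cite{BG}, \cite{Mu2} and \cite{H}. For $\gl(1|1)$ we have $M(a_cb_{c'})\cong M(b_{c'}a_c)$ if $c\ne c'$, and there are exact sequences
\begin{equation}\label{ses}
\begin{aligned}
&0\to M(o_{c-1/2})\to M(a_cb_c)\to M(o_{c+1/2})\to0,\\
&0\to M(o_{c+1/2})\to M(b_ca_c)\to M(o_{c-1/2})\to0.
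\end{aligned}
\end{equation}

The isomorphism $\gl(m|n)\cong\gl(n|m)$ respects $\circ$. It interchanges $a_c$ with $b_{-c}$, and $o_t$ with $o_{-t}$. We call it the {\it exchange of types}.

\subsection{Twisting functors}

Let $\OO$ be the sum of the components of the BGG category that contain the modules $M(\lambda)$ for words $\lambda$ with integer values. Up to a twist by a character, it is the integral part of the BGG category. A module is {\it small} if its Gelfand--Kirillov dimension is less than that of a Verma module. Let $\Ob$ be the quotient of $\OO$ by the small modules. By a {\it factor} we always mean a composition factor in $\Ob$.

The product $\circ$ descends to $\Ob$, and there a product of non-zero objects is non-zero. A Verma module has no non-zero small submodule. So a non-zero homomorphism into it stays non-zero in $\Ob$.

For a simple reflection $s\in{\mathfrak S}_m\times{\mathfrak S}_n$, let $T_s$ be the left derived twisting functor on $D^b(\OO)$. We use the following facts.
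\begin{itemize}
\item[(T1)] The $T_s$ are equivalences and satisfy the braid relations (\cite{CM} \S5). Let $G_s$ be the inverse of $T_s$. Reduced expressions define $T_x$ and $G_x$.
\item[(T2)] There is a natural transformation $T_s\to\mathrm{id}$, hence also $\mathrm{id}\to G_s$, that induces isomorphisms in $\Ob$ on cohomology. Indeed, the underived functor is a partial coapproximation (\cite{Co} Proposition 5.9), so it maps to the identity with small kernel and cokernel.
\item[(T3)] Being defined by localization, $T_s$ commutes with parabolic induction from a Levi subalgebra containing the root of $s$. For $\gl(2)$ it takes a dominant Verma module to the antidominant one.
\end{itemize}

\begin{lem}\label{swap}
Let $\xi,\eta$ be adjacent symbols of an extended word $w\xi\eta w'$. Assume that $\xi$ has smaller value than $\eta$, or that they are equal blocks. Then
$$\Psi M(w\xi\eta w')\cong M(w\eta\xi w').$$
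Here a block is regarded as containing one letter of each type. The functor $\Psi$ is the product of $G_s$, if two $a$-letters are transposed by $s$, and of $T_{s'}$, if two $b$-letters are transposed by $s'$.
\end{lem}

\begin{proof}
For two letters, use (T3) or 1.3. Next we treat a block $\xi=o_t$ followed by a letter, with $c=t-\hf$. After that we treat any $\xi$ followed by a block $\eta=o_t$, with $c=t+\hf$. The argument is the same in both cases.

Let $P,Q,V_\pm$ be the modules obtained by replacing $o_t$ with $a_cb_c$, $b_ca_c$, $o_{c\pm1/2}$. By the cases already treated, $\Psi P$ and $\Psi Q$ are the modules of the transposed words. From (\ref{ses}) we get $H^k(\Psi V_\pm)\cong H^{k+1}(\Psi V_\mp)$ for $k\ge1$ and for $k\le-2$. The complexes are bounded, so $\Psi V_\pm$ are modules. They are the images of non-zero maps $\Psi P\to\Psi Q$ and $\Psi Q\to\Psi P$. These are highest weight modules with the same character, so such maps are unique up to scalars. Now (\ref{ses}) identifies the images.
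\end{proof}

\subsection{Simple objects and translation functors}

We quote two results.
\begin{itemize}
\item[(B1)] If a word $\lambda$ contains $m_c$ letters $a_c$ and $n_c$ letters $b_c$, then $M(\lambda)$ has length $2^k$ in $\Ob$, where $k=\sum_c\min(m_c,n_c)$ (\cite{BG} \S3).
\item[(B2)] If $L\in\OO$ is simple and not small, then its injective hull is its projective cover. For any choice of Borel subalgebra, this module has a filtration by Verma modules, each having $L$ as a composition factor (\cite{BLW} Theorems 2.22 and 3.10, \cite{BG} \S2.5).
\end{itemize}
An extended word is {\it reduced} if there is no $c$ for which it contains both $a_c$ and $b_c$. The next lemma restates results of \cite{BG} in our notation.

\begin{lem}\label{simple}
If $w$ is reduced, then $M(w)$ is simple in $\Ob$. Two reduced words give isomorphic objects exactly when they are rearrangements of each other. For any $w$, the factors of $M(w)$ are obtained by repeatedly replacing a pair $a_c,b_c$ with $o_{c-1/2}$ or $o_{c+1/2}$.
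\end{lem}

\begin{proof}
By Lemma \ref{swap}, (T2) and (\ref{ses}), the class of $M(w)$ in the Grothendieck group of $\Ob$ does not depend on the order of the symbols. So (\ref{ses}) writes it as the sum of the classes of the reduced words described. For a Verma module there are $2^k$ non-zero terms, and by (B1) each is simple. Every reduced word occurs in this way.

It remains to recover a reduced $w$ from its simple object. Take the top eigenspace in $M(w)$ of the identity matrix of $\gl(m)$. It has the character of a single Verma module for $\g_{\bar0}$, so it has a composition factor of maximal Gelfand--Kirillov dimension. Up to a fixed shift, the infinitesimal character of that factor is given by the letters obtained from $w$ on replacing each $o_t$ with $a_{t-1/2}b_{t-1/2}$. These letters determine $w$ up to order.
\end{proof}

We identify factors with reduced words up to order. Let $B_t(w)$ be the number of $b$-letters and blocks in $w$ of value $\ge t$. For a factor $L$ of $M(w)$ and $c\in\Z$, put
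\begin{equation}\label{du}
d_c(L)=B_c(w)-B_c(L),\qquad u_c(L)=B_{c+1/2}(L)-B_{c+1/2}(w).
\end{equation}
These count the pairs $a_c,b_c$ of $w$ that were moved down and up. They are non-negative, and their sum is the smaller of the numbers of $a_c$'s and $b_c$'s in $w$.

Tensoring with the natural representation and with its dual gives functors $\bigoplus F_t$ and $\bigoplus E_t$, where $t\in\Z+\hf$ (\cite{BLW} \S3). The translation functors $F_t$ and $E_t$ are exact and biadjoint, and they descend to $\Ob$. On single symbols they act by
\begin{align*}
F_t&:\ a_{t-1/2}\mapsto a_{t+1/2},\quad b_{t+1/2}\mapsto b_{t-1/2},\quad o_t\mapsto a_{t+1/2}b_{t-1/2},\\
E_t&:\ a_{t+1/2}\mapsto a_{t-1/2},\quad b_{t-1/2}\mapsto b_{t+1/2},\quad o_t\mapsto a_{t-1/2}b_{t+1/2},
\end{align*}
and they kill all other symbols. For $F=F_t$ and $E=E_t$, the tensor identity gives natural exact sequences
\begin{equation}\label{mackey}
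\begin{aligned}
&0\to FV\circ V'\to F(V\circ V')\to V\circ FV'\to0,\\
&0\to V\circ EV'\to E(V\circ V')\to EV\circ V'\to0.
\end{aligned}
\end{equation}
So $FM(w)$ and $EM(w)$ are filtered by the modules obtained by acting on one symbol of $w$.

\begin{lem}\label{kernel}
Let $K$ be a subobject of $V\circ V'$ in $\Ob$.
\begin{itemize}
\item[(1)] If $F^rK\to V\circ F^rV'$ is zero, then $K\subseteq V\circ V_0'$ for some $V_0'\subseteq V'$ with $F^rV_0'=0$.
\item[(2)] If $EK\to EV\circ V'$ is zero, then $K\subseteq V_0\circ V'$ for some $V_0\subseteq V$ with $EV_0=0$.
\item[(3)] If $F$ kills a non-zero quotient $Q$ of $V\circ V'$, then it kills a factor of $V$.
\end{itemize}
\end{lem}

\begin{proof}
The map adjoint to $F^r(V\circ V')\to V\circ F^rV'$ is the composition
$$V\circ V'\to V\circ E^rF^rV'\hookrightarrow E^r(V\circ F^rV').$$
So we may take $V_0'$ to be the kernel of the unit $V'\to E^rF^rV'$. This proves (1), and (2) is proved in the same way.

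If $F$ kills no factor of $V$, then the counit $EFV\to V$ is onto. In that case $Q$ is a quotient of $E(FV\circ V')$, and $FQ\ne0$ by adjunction.
\end{proof}

\setcounter{section}{2}
\setcounter{subsection}{0}
\section*{\S\,\,2.\,\,\,\,Formulation of the main result}

\subsection{Formulation of the problem}

{\bf Problem 1} \,\, For which $\bb,\bb',\lambda,\mu$ is $\Hom_\g(M_{\bb'}(\mu),M_\bb(\lambda))\neq0$?

\medskip

Clearly $\lambda-\mu$ must lie in the root lattice. Nothing is lost by fixing the even part of the Borel subalgebras containing $\h$. If the even parts differed, an even root vector of $\bb'$ would act injectively on $M_\bb(\lambda)$, and every homomorphism would vanish.

\subsection{The main result}

Fix $\lambda$, and consider the positive even roots $\alpha$ with $(\lambda,\alpha^\vee)\in\Z$. Let $\le$ be the partial order on $\h^*$ generated by the relations $s_\alpha\nu\le\nu$, where $\alpha$ is such a root and $(\nu,\alpha^\vee)$ is real and positive. For a set $X$ of roots, $\Sigma X$ denotes its sum.

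\begin{thm}\label{main}
Let $\lambda-\mu$ lie in the root lattice. The following are equivalent.
\begin{itemize}
\item[(a)] $\Hom_\g(M_{\bb'}(\mu),M_\bb(\lambda))\ne0$.
\item[(b)] There are a set $X$ of pairwise orthogonal odd roots of $\bb$ and a set $Y$ of pairwise orthogonal odd roots of $\bb'$ such that $(\lambda,X)=0$, $(\mu,Y)=0$ and $\mu+\hf\Sigma Y\le\lambda-\hf\Sigma X$.
\end{itemize}
\end{thm}

The argument of \cite{CMW} reduces the theorem to integer values, as follows. Regard $\lambda$ and $\mu$ as words. Sort both by the classes of the values modulo $\Z$, keeping the order within each class. Transposing adjacent letters of different classes and different types does not change the module. For letters of the same type, it amounts to a twisting functor, which is an equivalence of abelian categories (\cite{CMW} Proposition 3.9). Both words are sorted by the same element of ${\mathfrak S}_m\times{\mathfrak S}_n$, so the space of homomorphisms is unchanged.

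The two Borel subalgebras now lie in one parabolic subalgebra, whose Levi part has one summand for each class. If the central characters agree, then $\lambda-\mu$ lies in the root lattice of this Levi part, and the singular vectors in question lie in the inducing module. So the space of homomorphisms is the tensor product of those for the classes. Condition (b) splits over the classes too. Finally, a twist by a character makes the values in each class integers.

\subsection{Reformulation in terms of arcs}

An {\it arc} of a word is a pair consisting of an $a$-letter and a $b$-letter of the same value. It is an {\it $ab$-arc} or a {\it $ba$-arc} according to which end comes first. The arcs are the positive odd roots orthogonal to the weight. Distinct arcs are orthogonal exactly when they have no common end, and a set of such arcs is a {\it matching}.

Subtracting half an $ab$-arc lowers the values of its ends by $\hf$. Subtracting half a $ba$-arc raises them by $\hf$. Adding half an arc has the opposite effect. It remains to prove the following.

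\begin{thm}\label{main2}
Let $\lambda$ and $\mu$ be words with integer values, each with $m$ $a$-letters and $n$ $b$-letters. The following are equivalent.
\begin{itemize}
\item[(a)] $\Hom_\g(M(\mu),M(\lambda))\ne0$.
\item[(b)] $\mu+\hf\Sigma Y\le\lambda-\hf\Sigma X$ for some matchings $X$ of $\lambda$ and $Y$ of $\mu$.
\end{itemize}
\end{thm}

\setcounter{section}{3}
\setcounter{subsection}{0}
\section*{\S\,\,3.\,\,\,\,Proof of the main result}

Until 3.5 we fix a non-zero homomorphism $M(\mu)\to M(\lambda)$, and $I$ denotes its image.

\subsection{The tableau criterion and a first degeneration}

Let $A_t(\nu;i)$ be the number of letters of value $\ge t$ among $a^{(1)},\dots,a^{(i)}$ in $\nu$. Define $B_t(\nu;j)$ in the same way with $b^{(1)},\dots,b^{(j)}$.

\begin{lem}[\cite{P} Theorem 5A]\label{tableau}
Let $\nu,\nu'$ have values in $\hf\Z$. Then $\nu'\le\nu$ if and only if
$$A_t(\nu';i)\le A_t(\nu;i),\qquad B_t(\nu';j)\ge B_t(\nu;j)$$
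for all $t\in\hf\Z$ and all $i,j$, with equality for $i=m$ and $j=n$.
\end{lem}

For $c\in\Z$, $0\le i\le m$ and $0\le j\le n$, put
$$\ell_c(i)=A_c(\mu;i)-A_c(\lambda;i),\qquad r_c(j)=B_c(\mu;j)-B_c(\lambda;j).$$
Since $M(\mu)$ and $M(\lambda)$ have a common factor, $\ell_c(m)=r_c(n)$. The exchange of types replaces $(\ell_c,r_c)$ with $(-r_{1-c},-\ell_{1-c})$. The passage from $(\mu,\lambda)$ to $(-\lambda,-\mu)$ in Lemma \ref{dual} replaces it with $(\ell_{1-c},r_{1-c})$.

We call $(i,j)$ {\it descending} in a word if $a^{(i+1)}$ and $b^{(j)}$ exist and occur in this order. We call it {\it ascending} if $b^{(j+1)}$ and $a^{(i)}$ exist and occur in this order. It cannot be both.

\begin{prop}\label{basic}
If $\ell_c(i)>r_c(j)$, then $(i,j)$ is descending in both $\lambda$ and $\mu$, or ascending in both.
\end{prop}

\begin{proof}
Assume that $(i,j)$ is not descending in $\lambda$ and not ascending in $\mu$. We show that $\ell_c(i)\le r_c(j)$. This statement and its image under the exchange of types give the proposition.

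\medskip
{\it Step 1} \,\, Suppose that $t>c$ and $F_tI\ne0$ in $\Ob$. Apply $F_t$ to the homomorphism and pass to sections of the filtrations (\ref{mackey}). We obtain a new non-zero homomorphism between Verma modules, in which one value of each word has changed. The Borel subalgebras, $\ell_c$ and $r_c$ stay the same. The same applies to $E_t$. We keep the names $\lambda,\mu,I$ after such a move.

\medskip
{\it Step 2} \,\, Let $R\ge c$ be an integer bounding all the original values from above. Call a number {\it near} if it lies between $c$ and $R+\hf$ inclusive. We remove near letters in rounds. The $k$-th round sends one letter of each word to the value $R_k=R+4N-2k$.

Suppose that some factor of $I$ contains a symbol of near value. Then $F_tI\ne0$ or $E_tI\ne0$ in $\Ob$ for some near $t$. Take the largest such $t$, and suppose that $F_tI\ne0$; the other case is the same with $E$ and $b$-letters. By maximality, no factor has a letter of near value greater than $t$. So each word has equally many $a_v$'s and $b_v$'s for $t<v\le R_k$.

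After the move $F_t$, every factor of the new image contains $a_{t+1/2}$. So the move $F_{t+1}$ is possible, and we can continue up to $F_{R_k-1/2}$. In each word exactly one letter leaves the near range, and it arrives at $R_k$. After at most $N$ rounds, no factor of $I$ contains a symbol of near value.

\medskip
{\it Step 3} \,\, By Lemma \ref{simple}, all near letters now have value $c$, and each word has equally many $a_c$'s and $b_c$'s. Moreover $F_{c+1/2}I=0$ in $\Ob$.

If a word has more $a_c$'s than $b_c$'s, then $F_{c+1/2}$ kills none of its factors. By Lemma \ref{kernel} (1) and (3), no final segment of $\lambda$ and no initial segment of $\mu$ is such a word. Consider the shortest initial segment of $\lambda$ containing $b^{(1)},\dots,b^{(j)}$. It has at least as many $a_c$'s as $b_c$'s, and its $a$-letters are among $a^{(1)},\dots,a^{(i)}$.

Thus, among the first $i$ $a$-letters and the first $j$ $b$-letters of $\lambda$, there are at least as many $a_c$'s as $b_c$'s. In $\mu$ there are at most as many, by the same argument with the shortest initial segment containing $a^{(1)},\dots,a^{(i)}$. Hence
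$$\ell_c(i)-r_c(j)\le\ell_{R+1}(i)-r_{R+1}(j).$$

\medskip
{\it Step 4} \,\, Restrict to $\g_{\bar0}$. The module $M(\lambda)$ is filtered by Verma modules with parameters $\lambda+\zeta$, and it contains a singular vector with parameter $\mu+\zeta'$. Here $\zeta$ and $\zeta'$ are signed half sums of the positive odd roots, so their coordinates are at most $N/2$ in absolute value. By \cite{BGG}, $\mu+\zeta'\le\lambda+\zeta$ for some $\zeta$. Neither word has a value strictly between $R$ and $R+2N$. So Lemma \ref{tableau} with $t=R+N$ gives $\ell_{R+1}(i)\le0\le r_{R+1}(j)$.
\end{proof}

\subsection{Windows}

We now locate the places where arcs are needed. Fix a {\it threshold} $c\in\Z$ and a {\it level} $h\in\Z+\hf$. Call an $a$-index $i\in\{0,\dots,m\}$ {\it high} if $\ell_c(i)>h$. Call a $b$-index $j\in\{0,\dots,n\}$ {\it low} if $r_c(j)<h$.

List the high and low indices in the order in which $a^{(i)}$ and $b^{(j)}$ occur in $\lambda$. The list begins with the high index $0$ if $h<0$, and with the low index $0$ if $h>0$. By Proposition \ref{basic}, a high $i$ precedes a low $j$ exactly when $(i,j)$ is descending in both words. Otherwise $(i,j)$ is ascending in both. In particular, $\mu$ gives the same list.

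A {\it window} of threshold $c$ and level $h$ is a pair $\omega=(i,j)$ of a high and a low index that are adjacent in the list. Windows of different thresholds or levels are regarded as distinct. There are finitely many in all. Put $\sgn\omega=1$ if $\omega$ is ascending and $\sgn\omega=-1$ if it is descending.

For a descending pair $(i,j)$, its {\it span} in a word is the interval of positions from $a^{(i+1)}$ to $b^{(j)}$ inclusive. For an ascending pair, it runs from $b^{(j+1)}$ to $a^{(i)}$.

\begin{lem}\label{count}
For each window $\omega$ of threshold $c$, choose letters $a^{(i_\omega)}$ and $b^{(j_\omega)}$ in its span in one of the two words. Then
$$\sum_{i_\omega\le i}\sgn\omega\ge\ell_c(i),\qquad\sum_{j_\omega\le j}\sgn\omega\le r_c(j)$$
for all $i,j$, with equality for $i=m$ and $j=n$.
\end{lem}

\begin{proof}
Fix $h$, and consider a maximal run of high indices in the list. It is opened by an ascending window, unless it begins the list. It is closed by a descending window, unless it ends the list. Let $i'$ and $i''$ be the chosen $a$-indices of these windows, with $i'=0$ and $i''=\infty$ in the exceptional cases. Every index in the run is at least $i'$ and less than $i''$. Summing over the windows of level $h$, we get
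$$[h<0]+\sum_{i_\omega\le i}\sgn\omega=\sum_{\text{runs}}[i'\le i<i'']\ge[\ell_c(i)>h].$$
Since $\sum_h([\ell_c(i)>h]-[h<0])=\ell_c(i)$, the first inequality follows. Runs of low indices give the second. The equalities follow from $\ell_c(m)=r_c(n)$.
\end{proof}

\begin{lem}\label{groups}
Any set of descending windows of threshold $c$ can be divided into groups with the following properties. In each group, the union of the spans in $\lambda$ is the span of a descending pair $(i,j)$, and the group has at most $\ell_c(i)-r_c(j)$ members. The unions for different groups are disjoint.
\end{lem}

\begin{proof}
Let $(i,j)$ and $(i',j')$ have levels $h\ge h'$ and overlapping spans. Then $(i,j')$ is descending. At both levels $i$ is high and $j'$ is low, so $i$ precedes $j'$ in both lists. Adjacency gives $i\le i'$ and $j\le j'$. If $h=h'$, the windows coincide by symmetry.

Take as groups the connected components for the relation of overlapping. Order a group by left ends, breaking ties by decreasing level. By the first paragraph the right ends do not decrease. So consecutive members overlap, and the levels strictly decrease. Take $i$ from the first member and $j$ from the last. If their levels are $h$ and $h'$, then $\ell_c(i)-r_c(j)\ge h-h'+1$, which is at least the number of members.
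\end{proof}

\subsection{Two invariants of a submodule}

Fix $c\in\Z$, a word $w$ with integer values, and a non-zero subobject $J$ of $M(w)$ in $\Ob$. For an interval $Z$ of positions, write $w=w'w_Zw''$. Let $n_a(Z)$ and $n_b(Z)$ be the numbers of $a_c$'s and $b_c$'s in $Z$. Let $d_J(Z)$ be the largest $k$ such that
$$J\subseteq M(w')\circ K\circ M(w'')$$
for some $K\subseteq M(w_Z)$ all of whose factors have $d_c\ge k$. Define $u_J(Z)$ in the same way with $u_c$.

Part (3) of the next lemma is modelled on the tensor product rule for crystals.

\begin{lem}\label{ineq}
\begin{itemize}
\item[(1)] If $Z_1,\dots,Z_k\subseteq Z$ are disjoint intervals, then $d_J(Z)\ge\sum d_J(Z_i)$ and $u_J(Z)\ge\sum u_J(Z_i)$.
\item[(2)] $d_J(Z)+u_J(Z)\le\min(n_a(Z),n_b(Z))$.
\item[(3)] If $Z$ consists of $Z_1$ followed by $Z_2$, then
\begin{align*}
d_J(Z)+u_J(Z_1)&\le d_J(Z_2)+n_a(Z_1),\\
u_J(Z)+d_J(Z_1)&\le u_J(Z_2)+n_b(Z_1).
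\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
An intersection of products of submodules is the product of the intersections. So (1) and (2) follow from Lemma \ref{simple} and (\ref{du}). In (3), the exchange of types reduces us to the first inequality.

Put $k=d_J(Z)$, $y=u_J(Z_1)$ and $r=n_a(Z)-k-y+1$. Then $r\ge1$ by (1) and (2). Let $\sigma$ be the subword of $w_{Z_2}$ formed by the letters of value $c$, and let $\tau$ be the rest. By Lemma \ref{swap} and (T2), $M(w_{Z_2})\cong M(\tau)\circ M(\sigma)$ in $\Ob$. We have $J\subseteq M(w')\circ K\circ M(w'')$, where
$$K\subseteq V\circ M(\tau)\circ M(\sigma),\qquad V\subseteq M(w_{Z_1}),$$
the factors of $K$ have $d_c\ge k$, and those of $V$ have $u_c\ge y$.

Let $F=F_{c+1/2}$. It does not increase $B_c$, so the factors of $F^rK$ have $B_c\le B_c(w_Z)-k$. On the other hand, $F^rM(\sigma)$ is filtered by modules $M(\sigma')$ in which $r$ letters $a_c$ have become $a_{c+1}$. Relative to the word $w_{Z_1}\tau\sigma'$, a factor of $V\circ M(\tau)\circ M(\sigma')$ has $u_c\ge y$. Hence it has $d_c\le n_a(Z)-r-y=k-1$, that is, $B_c>B_c(w_Z)-k$.

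Therefore $F^rK\to V\circ M(\tau)\circ F^rM(\sigma)$ is zero. By Lemma \ref{kernel} (1), $K\subseteq V\circ M(\tau)\circ V_0'$ with $F^rV_0'=0$. A factor of $V_0'$ has fewer than $r$ symbols equal to $a_c$ or $o_{c+1/2}$. So it has
$$d_c\ge n_a(Z_2)-r+1=k+y-n_a(Z_1),$$
and $d_J(Z_2)$ is at least this number.
\end{proof}

\begin{lem}\label{window}
Let $Z$ be an interval of positions of $\lambda$. At most $d_I(Z)$ descending windows of threshold $c$, and at most $u_I(Z)$ ascending windows of threshold $c+1$, have their spans in $Z$.
\end{lem}

\begin{proof}
By the exchange of types, it suffices to treat descending windows. By Lemmas \ref{groups} and \ref{ineq} (1), it suffices to show that $d_I(Z)\ge k$ when $Z$ is the span of a descending pair $(i,j)$ and $k=\ell_c(i)-r_c(j)$.

We work in $\OO$. Write $\lambda=\lambda'\lambda_Z\lambda''$, and let $K$ be the largest submodule of $M(\lambda_Z)$ all of whose factors have $d_c\ge k$. Suppose that $I$ is not contained in $M(\lambda')\circ K\circ M(\lambda'')$. Every simple submodule $L$ of $M(\lambda_Z)/K$ is non-small and has $d_c(L)<k$. Embed $M(\lambda_Z)/K$ in its injective hull, and apply (B2) with the Borel subalgebra in which all $b$-letters come first. We obtain a non-zero homomorphism
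$$M(\mu)\to M(\lambda'\kappa\lambda''),$$
where the $b$-letters of $\kappa$ come first and $M(\kappa)$ has such an $L$ as a factor. Then
$$B_c(\kappa)\ge B_c(L)>B_c(\lambda_Z)-k.$$

For the new pair of words, $\ell_c(i)$ is unchanged and $r_c(j)$ has grown by less than $k$. So $\ell_c(i)>r_c(j)$. But $(i,j)$ is neither descending nor ascending in $\lambda'\kappa\lambda''$. This contradicts Proposition \ref{basic}.
\end{proof}

\subsection{A second degeneration}

We keep $c$, $w$ and $J$ as in 3.3. Descending windows will need $ab$-arcs and ascending windows will need $ba$-arcs, and the two kinds compete for the same letters. We divide the $a$-letters between them by translating to a parameter with only two values.

\begin{prop}\label{colour}
The positions of the letters $a_c$ in $w$ can be divided into two sets $S^-$ and $S^+$ such that, for all $p_0\le p\le q\le q_0$,
\begin{equation}\label{star}
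d_J(p_0,q]+u_J(p,q_0]\le|S^-\cap(p_0,p]|+n_b(p,q]+|S^+\cap(q,q_0]|.
\end{equation}
\end{prop}

\begin{proof}
We may take $c=0$.

\medskip
{\it Step 1} \,\, We reduce to the case where all values are $0$. Let $\xi\eta$ be adjacent letters, where $\xi$ has value $0$ and $\eta$ does not. Transposing them gives an isomorphism in $\Ob$, induced from one between $M(\xi\eta)$ and $M(\eta\xi)$. It preserves $d_J(Z)$ and $u_J(Z)$ whenever $Z$ contains both letters or neither.

An interval ending at $\xi$ can be extended by $\eta$, and an interval starting at $\eta$ can be shortened by $\eta$. By Lemma \ref{ineq} (1) and (3), neither operation decreases $d_J$ or $u_J$. Neither changes the letters of value $0$ in the interval. So we may move all letters of non-zero value to the left, and then drop them from all intervals.

Now $w=\tau\sigma$, where $\sigma$ consists of the letters of value $0$. Intersecting the subobjects that define $d_J$ and $u_J$ gives $J\subseteq M(\tau)\circ J'$, where $J'\subseteq M(\sigma)$ has invariants at least as large as those of $J$. We replace $(w,J)$ with $(\sigma,J')$.

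\medskip
{\it Step 2} \,\, Let $E=E_{-1/2}$. We go through the positions from left to right, starting from $(w^0,J^0)=(w,J)$. After position $p$ we shall have a word $w^p$, obtained from $w$ by changing the letters in $S^-\cap(0,p]$ to $a_{-1}$. We shall also have a non-zero $J^p\subseteq M(w^p)$ such that, for all intervals $Z$,
\begin{itemize}
\item[(i)] $u_{J^p}(0,p]=|S^+\cap(0,p]|$;
\item[(ii)] $u_{J^p}(Z)\ge u_{J^{p-1}}(Z)$ and $d_{J^p}(Z)\ge d_{J^{p-1}}(Z)-[p\in S^-\cap Z]$.
\end{itemize}
If the $p$-th letter is $b_0$, we change nothing. Suppose it is $a_0$. By (\ref{mackey}), $EM(w^{p-1})$ has a decreasing filtration $\Phi_1\supseteq\Phi_2\supseteq\cdots$, in which $\Phi_k/\Phi_{k+1}$ comes from acting on the $k$-th letter. By (i) for $p-1$, we have $J^{p-1}\subseteq V\circ V'$, where $V$ belongs to the first $p-1$ positions and its factors contain neither $a_0$ nor $o_{-1/2}$. Thus $EV=0$, and $EJ^{p-1}\subseteq\Phi_p$.

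If $EJ^{p-1}\subseteq\Phi_{p+1}$, we put $p$ in $S^+$ and keep the word and the subobject. Then (i) follows from Lemma \ref{kernel} (2).

Otherwise we put $p$ in $S^-$, and let $J^p$ be the image of $EJ^{p-1}$ in $\Phi_p/\Phi_{p+1}=M(w^p)$. To check (ii), suppose that $J^{p-1}$ lies in a product with middle term $K$ on $Z$. Since (\ref{mackey}) is natural, $J^p$ lies in a product whose middle term is $K$ if $p\notin Z$, and a subquotient of $EK$ if $p\in Z$. Passing from a factor $L$ to a factor of $EL$ increases $B_0$ by at most $1$ and does not decrease $B_{1/2}$. This gives (ii), and (i) follows by Lemma \ref{ineq} (1) and (2).

\medskip
{\it Step 3} \,\, By (i), the first inequality of Lemma \ref{ineq} (3), and (ii),
$$d_{J^p}(p,q]\ge d_{J^p}(0,q]\ge d_J(p_0,q]-|S^-\cap(p_0,p]|.$$
By (ii), and by Lemma \ref{ineq} (2) applied at the end of the process,
$$u_{J^p}(q,q_0]\le|S^+\cap(q,q_0]|.$$
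The second inequality of Lemma \ref{ineq} (3) gives
$$u_J(p,q_0]\le u_{J^p}(p,q_0]\le u_{J^p}(q,q_0]+n_b(p,q]-d_{J^p}(p,q].$$
Together these give (\ref{star}).
\end{proof}

\begin{cor}\label{hall}
Let $\Omega^-$ and $\Omega^+$ be finite families of non-empty intervals. Let $k^\pm(Z)$ be the number of members of $\Omega^\pm$ contained in $Z$. Assume that $k^-\le d_J$ and $k^+\le u_J$. Then we can choose an $ab$-arc of value $c$ in each member of $\Omega^-$ and a $ba$-arc of value $c$ in each member of $\Omega^+$, with no end used twice.
\end{cor}

\begin{proof}
We choose the $a$-ends by the earliest deadline rule of scheduling theory. Run through $S^-$ from left to right. Give each position to an unserved member of $\Omega^-$ containing it, if there is one, choosing one with the smallest right end.

Let $p\le q$, and assume that all members ending before $q$ get served. Let $p_0$ be the last position of $S^-\cap(0,p]$ that is not given to a member with right end $\le q$, or $0$ if there is none. A member with right end $\le q$ that is still unserved after $p_0$ can neither contain $p_0$ nor end before it. So it lies in $(p_0,q]$. Every position of $S^-\cap(p_0,p]$ serves such a member. Hence the number of members with right end $\le q$ that are still unserved after $p$ is at most
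\begin{equation}\label{edf}
k^-(p_0,q]-|S^-\cap(p_0,p]|.
\end{equation}
For $p=q$ this is $\le0$, by (\ref{star}) with $q_0=q$. By induction on $q$, every member is served.

Shorten each member of $\Omega^-$ so that it starts at its $a$-end. The number of shortened members contained in $(p,q]$ is bounded by (\ref{edf}). Treat $\Omega^+$ and $S^+$ in the mirror way, shortening each member so that it stops at its $a$-end. The corresponding bound is $k^+(p,q_0]-|S^+\cap(q,q_0]|$ for some $q_0\ge q$.

By (\ref{star}), no interval $Z$ contains more than $n_b(Z)$ shortened members of the two families together. A union of members is a disjoint union of intervals, each member lying in one of them. So Hall's marriage theorem gives distinct letters $b_c$ in the shortened members. These are the $b$-ends.
\end{proof}

\subsection{Proof of Theorem \ref{main2}: (a) implies (b)}

For each $c$, apply Corollary \ref{hall} to $I\subseteq M(\lambda)$ and the two families of spans in Lemma \ref{window}. This gives a matching $X$ of $\lambda$ with one arc in the span of each window. Do the same for the homomorphism $M(-\lambda)\to M(-\mu)$ of Lemma \ref{dual}. It has the same windows, with threshold $1-c$ in place of $c$. This gives a matching $Y$ of $\mu$. The arcs attached to a window of threshold $c$ are as follows.
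$$\begin{array}{c|c|c}
\text{window}&\text{arc in }X&\text{arc in }Y\\ \hline
\text{descending}&ab\text{-arc of value }c&ab\text{-arc of value }c-1\\
\text{ascending}&ba\text{-arc of value }c-1&ba\text{-arc of value }c
\end{array}$$

Put $\nu=\lambda-\hf\Sigma X$ and $\nu'=\mu+\hf\Sigma Y$. The ends of all the arcs in the table acquire the value $c-\hf$. For $t=c$, choose for each window of threshold $c$ its arc of value $c$. For $t=c-\hf$, choose its arc of value $c-1$. In both cases, if $a^{(i_\omega)}$ and $b^{(j_\omega)}$ are the ends of the chosen arc, then
\begin{align*}
A_t(\nu';i)-A_t(\nu;i)&=\ell_c(i)-\sum_{i_\omega\le i}\sgn\omega,\\
B_t(\nu';j)-B_t(\nu;j)&=r_c(j)-\sum_{j_\omega\le j}\sgn\omega.
\end{align*}
Lemmas \ref{count} and \ref{tableau} give $\nu'\le\nu$. \hfill Q.E.D.

\subsection{Proof of Theorem \ref{main2}: (b) implies (a)}

The {\it length} of an arc is the distance between its ends. Call a matching {\it nested} if, for each of its arcs $\gamma$, every letter of the same value between the ends of $\gamma$ belongs to an arc of the matching lying between those ends.

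\begin{lem}\label{nested}
For any matching $X$ of $\lambda$ there is a nested matching $X'$ with $\lambda-\hf\Sigma X\le\lambda-\hf\Sigma X'$.
\end{lem}

\begin{proof}
Among the matchings satisfying the inequality, take one that minimizes the sum of the square roots of the lengths. If it is not nested, one of the following changes is possible.

If an unmatched letter of the same value lies inside an arc, use it in place of the end of its own type. Otherwise there are arcs $(p_1,p_3)$ and $(p_2,p_4)$ of the same value, with $p_1<p_2<p_3<p_4$. If $p_1$ and $p_2$ have the same type, replace the arcs with $(p_1,p_4)$ and $(p_2,p_3)$. If not, replace them with $(p_1,p_2)$ and $(p_3,p_4)$.

The second change leaves the shifted weight as it was. The first and third put two $a$-values in decreasing order or two $b$-values in increasing order, so they raise it. Each change decreases the sum, a contradiction.
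\end{proof}

Let $\nu$ be a word with values in $\hf\Z$ whose letters of non-integer value are paired into arcs. We call these the {\it old arcs}. Sort $\nu$ by increasing value, keeping the order among letters of equal value. Then replace the $2k$ letters of each value $t\notin\Z$ with $k$ blocks $o_t$. Call the resulting extended word $\nu^\natural$.

Let $x(\nu)\in{\mathfrak S}_m$ and $y(\nu)\in{\mathfrak S}_n$ be the shortest permutations taking the sorted $a$-values and $b$-values to those of $\nu$. Define
$$C(\nu)=G_{x(\nu)}T_{y(\nu)}M(\nu^\natural)\in D^b(\OO).$$
If all values are integers, then $C(\nu)\cong M(\nu)$ by Lemma \ref{swap}. We say that a morphism in $D^b(\OO)$ has a property {\it generically} if its $H^0$ has that property in $\Ob$. By (T2), the functors $T_s$ and $G_s$ do not change $H^0$ in $\Ob$, on objects or on morphisms.

\begin{lem}\label{onearc}
Let $\gamma$ be an arc of $\nu$ of value $c\in\Z$. Assume that no letter of value $c$ lies between its ends, and that no old arc encloses it. Then there are morphisms
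$$C(\nu-\hf\gamma)\to C(\nu),\qquad C(\nu)\to C(\nu+\hf\gamma).$$
The first is generically injective and the second is generically surjective.
\end{lem}

\begin{proof}
Let $\nu_1=\nu\mp\hf\gamma$, and let $t$ be the new value of the ends of $\gamma$. These ends are adjacent in $\nu^\natural$. Replace them with $o_t$, and call the result $w$. By (\ref{ses}), $M(w)$ is a submodule of $M(\nu^\natural)$ for the upper sign, and a quotient for the lower sign. So it suffices to find a generic isomorphism, in the appropriate direction, between $C(\nu_1)$ and
$$C'=G_{x(\nu)}T_{y(\nu)}M(w).$$

The word $w$ arises from $\nu_1^\natural$ by moving one block past letters of value $c$. It is the last $o_t$ if $t<c$, and the first if $t>c$. Lemma \ref{swap} gives $M(w)\cong G_{x_1}T_{y_1}M(\nu_1^\natural)$, where $x_1$ and $y_1$ stabilize the sorted values of $\nu$. Write
$$x(\nu)x_1=x(\nu_1)z,\qquad y(\nu)y_1=y(\nu_1)z',$$
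where $z$ and $z'$ stabilize the sorted values of $\nu_1$. Lengths add in all four products. Hence
$$C'\cong G_{x(\nu_1)}T_{y(\nu_1)}\,G_zT_{z'}M(\nu_1^\natural).$$

Let ``beyond'' mean ``to the right of'' if $t<c$, and ``to the left of'' if $t>c$. Let $e$ be the number of old arcs of value $t$ whose $a$-end is beyond the $a$-end of $\gamma$. Define $e'$ in the same way with $b$-ends. Then $z=s_e\cdots s_1$ and $z'=s'_{e'}\cdots s'_1$. Here $s_k$ and $s_k'$ transpose the $a$-letters and the $b$-letters of the $k$-th and $(k+1)$-st blocks $o_t$, counted from the block that was moved. By Lemma \ref{swap} for equal blocks, $G_{s_k}T_{s_k'}$ fixes $M(\nu_1^\natural)$. Therefore
$$G_zT_{z'}M(\nu_1^\natural)\cong\begin{cases}
G_{s_e}\cdots G_{s_{e'+1}}M(\nu_1^\natural)&\text{if }e\ge e',\\
T_{s'_{e'}}\cdots T_{s'_{e+1}}M(\nu_1^\natural)&\text{if }e\le e'.
\end{cases}$$

For the upper sign, the $b$-end of $\gamma$ is beyond its $a$-end. An old arc counted in $e'$ but not in $e$ would then enclose $\gamma$. So $e\ge e'$, and (T2) gives a generic isomorphism $C(\nu_1)\to C'$. For the lower sign, the $a$-end is beyond the $b$-end. So $e\le e'$, and (T2) gives a generic isomorphism $C'\to C(\nu_1)$.
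\end{proof}

Now assume (b), and put $\nu=\lambda-\hf\Sigma X$ and $\nu'=\mu+\hf\Sigma Y$. Negation reverses $\le$. So by Lemma \ref{nested}, applied to $\lambda$ and to $-\mu$, we may assume that $X$ and $Y$ are nested.

Apply Lemma \ref{onearc} to the arcs of $X$ one at a time, in order of increasing length. Its hypotheses hold at each stage. Do the same for $Y$. We obtain a generically injective morphism $C(\nu)\to M(\lambda)$ and a generically surjective morphism $M(\mu)\to C(\nu')$.

Since $\nu'\le\nu$, we have $x(\nu')\le x(\nu)$ and $y(\nu')\ge y(\nu)$ in the Bruhat orderings of ${\mathfrak S}_m$ and ${\mathfrak S}_n$. The subword property and (T2) give a generic isomorphism
$$C(\nu')\to G_{x(\nu)}T_{y(\nu)}M((\nu')^\natural).$$

The words $(\nu')^\natural$ and $\nu^\natural$ differ only in the order of the letters of each integer value. Verma modules with the same character are joined by a non-zero homomorphism (\cite{CLW} Lemma 6.1, see also \cite{H}). Taking the product over all values, we get a generically non-zero map $M((\nu')^\natural)\to M(\nu^\natural)$. Hence the composition
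$$M(\mu)\to C(\nu')\to G_{x(\nu)}T_{y(\nu)}M((\nu')^\natural)\to C(\nu)\to M(\lambda)$$
is generically non-zero. A morphism in $D^b(\OO)$ between two modules is a homomorphism, so (a) holds. \hfill Q.E.D.

\subsection{Examples}

In each example the two Borel subalgebras are equal.

(1) \,\, Let $\g=\gl(2|1)$, $\lambda=a_1b_1a_{-1}$ and $\mu=a_{-1}b_0a_0$. Let $\gamma$ be the only arc of $\lambda$. Then $\lambda-\gamma=a_0b_0a_{-1}$ and $\mu\le\lambda-\gamma$, and there are non-zero homomorphisms $M(\mu)\to M(\lambda-\gamma)\to M(\lambda)$. However, $(0,1)$ would be a descending window of threshold $1$. Its span in $\mu$ is $a_{-1}b_0$, which contains no arc. So $\Hom_\g(M(\mu),M(\lambda))=0$.

(2) \,\, Let $\g=\gl(2|2)$, $\lambda=b_0a_0a_1b_1$ and $\mu=b_1a_1a_0b_0$. These weights are conjugate under the Weyl group, but they are not comparable for $\le$. In each word, match the first two letters and the last two. Then all shifted values are $\hf$, so $\Hom_\g(M(\mu),M(\lambda))\ne0$.

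(3) \,\, Let $\g=\gl(4|1)$, $\lambda=a_1a_0b_0a_0a_{-1}$ and $\mu=a_{-1}a_0b_0a_0a_1$. Each word has one $ab$-arc and one $ba$-arc. Condition (b) holds if $X$ is the $ab$-arc and $Y$ is the $ba$-arc, and also for the opposite choice. In $\Ob$, the two homomorphisms constructed in 3.6 have the non-isomorphic simple images $M(a_1a_0a_{-1}o_{-1/2})$ and $M(a_1a_0a_{-1}o_{1/2})$. So they are linearly independent. Taking $k$-fold products gives spaces of homomorphisms of dimension at least $2^k$ for $\gl(4k|k)$.

\end{document}
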